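\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\polya}{P{\'o}lya~}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the largest forest in a random P\'olya tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fixed points of a random automorphism of a random \polya tree of size $n$ form a subtree to which small forests are attached. Gittenberger, Jin and Wallner showed that the largest of these forests has size $(1\pm(\log n)^{-s})\,2\log n/\log(1/\rho)$ with probability tending to one. Here $0<s<1$ is arbitrary and $\rho$ is the radius of convergence of the generating function of \polya trees. Their proof applies Gourdon's analytic theory of largest components.

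We give a short direct proof. Both bounds follow from the inequality between a convex function and its tangents, applied to formal power series. The only external input is Otter's classical estimate for the number of trees. The same argument locates the maximum up to an error with exponential tails, and it extends to trees with restricted outdegrees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We start with the one enumerative fact on which our proof rests. After that we describe the problem, the known approaches to it, and the plan of the paper.

\subsection{\polya trees}
By a \emph{\polya tree} we mean an isomorphism class of finite rooted trees. We write $|S|$ for the number of nodes of a tree or forest $S$. Let $t_n$ count the \polya trees with $n$ nodes, and put $T(z)=\sum_{n\ge1}t_nz^n$. Building on work of \polya\cite{Polya}, Otter \cite{Otter} proved that $t_n\sim c\,n^{-3/2}\rho^{-n}$ with $c>0$ and $\rho\approx0.338$; see also \cite[Section~VII.5]{FS}. For the main theorem we need only the order of magnitude,
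\begin{equation}\label{E:otter}
t_n=\Theta\big(n^{-3/2}\rho^{-n}\big)\quad(n\ge1),\qquad 0<\rho<1 .
\end{equation}
In particular, $T(\rho)$ is finite.

\subsection{Fixed points and attached forests}
Panagiotou and Stufler \cite{PS} discovered that a random \polya tree is a large Galton--Watson tree with a forest attached to each node. They showed that with high probability all these forests have size $O(\log n)$ \cite[Eq.~(5.5)]{PS}. Their argument is a union bound in a Boltzmann model. Conditioning on the size costs a factor $n^{3/2}$ there, which does not affect the order of magnitude but spoils the constant.

Gittenberger, Jin and Wallner \cite{GJW} found the constant and the matching lower bound (Theorem~\ref{T:main} below). They invoke Gourdon's theorem on supercritical compositions \cite[Theorem~4 and Corollary~3]{Gourdon} to obtain the distribution, mean and variance of the maximum, and they finish with Chebyshev's inequality. Later work offers another route, by comparing the components of a supercritical composition with independent random variables. Stufler \cite[Section~3.1]{Stufler} does this for the largest components of Gibbs partitions. Fusy and Pivoteau \cite{FP} obtain an approximation in total variation which covers \polya trees. Both rely on local limit theorems.

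Our proof needs no asymptotic analysis of truncated generating functions, no local limit theorem and no second moment. It bounds each tail of the maximum by an explicit sum involving the numbers $t_n$, and then inserts \eqref{E:otter}. The upper bound is a first moment estimate. The lower bound is a double counting in the spirit of the switching method (see \cite{HM}), written in terms of generating functions. The decomposition in Section~\ref{S:basics} is that of \cite{PS,GJW}. We derive it from the definitions to keep the proof self-contained.

\subsection{Outline of the paper}
Section~\ref{S:basics} sets up the decomposition and states the results. The proof of Theorem~\ref{T:main} consists of Lemma~\ref{L:comp} and Section~\ref{S:proof}, and nothing later is needed for it. Section~\ref{S:sharp} sharpens the theorem. Section~\ref{S:further} recovers the two other main results of \cite{GJW}, and Section~\ref{S:other} treats outdegree restrictions. Section~\ref{S:last} contains closing comments.

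\section{Basic structures and main results}\label{S:basics}

Let $\sigma$ be an automorphism of a rooted tree. Its fixed points form a subtree containing the root, called the \emph{$C$-tree}. For a fixed point $v$, let $F(v)$ be the forest of the subtrees rooted at those children of $v$ which $\sigma$ moves.

Let $q_r$ be the proportion of permutations of $r$ objects that have no fixed point, so that $q_0=1$, $q_1=0$ and $q_2=1/2$. A uniform permutation of $i+r$ objects has exactly $i$ fixed points with probability $q_r/i!$. For a given value of $i+r$ these probabilities add up to one. Hence $\sum_r q_rx^r=e^{-x}/(1-x)$.

\begin{definition}
A forest $F$ consisting of $r_S$ copies of each \polya tree $S$ has the weight $w(F)=\prod_S q_{r_S}$. Forests of positive weight are called \emph{$D$-forests}. We denote by $d_j$ the total weight of the forests with $j$ nodes.
\end{definition}

The generating function of these weights is
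\begin{equation}\label{E:D}
D(z)=\sum_{j\ge0}d_jz^j=\prod_S\frac{e^{-z^{|S|}}}{1-z^{|S|}}
=\exp\Big(\sum_{i\ge2}\frac{T(z^i)}{i}\Big).
\end{equation}
Let $C(z)=\sum_{k\ge1}k^{k-1}z^k/k!$ be the power series solving $C=ze^{C}$. Apart from this equation, we use only that its coefficients are nonnegative.

\begin{lemma}\label{L:comp}
Let $x_0,x_1,\dots$ be indeterminates. For a \polya tree $S$ put
\[
y(S)=z^{|S|}\;\E\prod_{v:\ \sigma(v)=v}x_{|F(v)|},
\]
where $\sigma$ is uniform in $\Aut(S)$. Then
\[
\sum_S y(S)=C\Big(\sum_{j\ge0}x_jd_jz^{j+1}\Big).
\]
\end{lemma}

\begin{proof}
A tree is a root together with some number of copies of each tree $S$. A uniform automorphism permutes the copies of each $S$ uniformly, and independently for different $S$. Given these permutations, it acts on the fixed copies by independent uniform automorphisms. The moved copies contain no fixed point and form the forest at the root. Write $Y=\sum_Sy(S)$, and sum over the numbers $i_S$ of fixed copies and $r_S$ of moved copies:
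\begin{equation}\label{E:root}
Y=z\sum_{(i_S),\,(r_S)}x_{\sum_S r_S|S|}\prod_S\frac{q_{r_S}}{i_S!}\,y(S)^{i_S}z^{r_S|S|}
=e^{Y}\sum_{j\ge0}x_jd_jz^{j+1}.
\end{equation}
This equation determines the coefficients of $Y$ recursively, and the claimed series satisfies it.
\end{proof}

Now let $T_n$ be a uniform \polya tree of size $n$, and let $\sigma$ be uniform in $\Aut(T_n)$. Denote the $C$-tree by $C_n$ and put
\[
L_n=\max_{v\in C_n}|F(v)|.
\]
The theorem we reprove is the following.

\begin{theorem}[{\cite[Theorem~3]{GJW}}]\label{T:main}
Fix $0<s<1$. With probability $1-o(1)$ as $n\to\infty$,
\[
\big(1-(\log n)^{-s}\big)\frac{2\log n}{\log(1/\rho)}\le L_n\le
\big(1+(\log n)^{-s}\big)\frac{2\log n}{\log(1/\rho)} .
\]
\end{theorem}

One more estimate turns the same proof into a sharper statement.

\begin{theorem}\label{T:sharp}
Let $\mu_n=(2\log n-3\log\log n)/\log(1/\rho)$. Uniformly in $n\ge3$ and $x\ge0$,
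\[
\PR\big(|L_n-\mu_n|>x\big)=O(\rho^{x/2}).
\]
In particular, $\E L_n=\mu_n+O(1)$ and $\operatorname{Var}L_n=O(1)$.
\end{theorem}

\section{The maximal size of a \texorpdfstring{$D$}{D}-forest}\label{S:max}

For power series $f$ and $g$ we write $f\preceq g$ if $g-f$ has nonnegative coefficients. This relation is preserved under multiplication by a series with nonnegative coefficients. All implied constants in this section are absolute.

\subsection{Proof of Theorem~\ref{T:main}}\label{S:proof}
Both tails of $L_n$ are controlled by the next lemma.

\begin{lemma}\label{L:key}
For all $n\ge1$ and $m\ge0$,
\begin{align}
t_n\,\PR(L_n>m)&\le\sum_{m<j<n}d_j\,(n-j)\,t_{n-j},\label{E:up}\\
n\,d_j\,t_n\,\PR(L_n\le m)&\le\sum_{i=0}^m(i+1)\,d_i\,t_{n+j-i}\qquad\text{for every }j>m.\label{E:low}
\end{align}
\end{lemma}

\begin{proof}
Split $W=zD(z)$ into $A=\sum_{j\le m}d_jz^{j+1}$ and $B=\sum_{j>m}d_jz^{j+1}$. Lemma~\ref{L:comp}, first with all $x_j=1$ and then with $x_j$ the indicator of $j\le m$, gives
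\[
T=C(W),\qquad Y:=\sum_{n\ge1}t_n\,\PR(L_n\le m)\,z^n=C(A).
\]
Since $W^k-A^k=B\,(W^{k-1}+W^{k-2}A+\dots+A^{k-1})$ and $0\preceq A\preceq W$, we have
\[
kA^{k-1}B\preceq W^k-A^k\preceq kW^{k-1}B .
\]
Multiplying by $[z^k]C(z)\ge0$ and summing over $k$ yields the convexity inequality
\begin{equation}\label{E:convex}
B\,C'(A)\preceq T-Y\preceq B\,C'(W).
\end{equation}
By the chain rule, $Y'=A'\,C'(A)$ and $T'=W'\,C'(W)\succeq C'(W)$, where we used $d_0=1$. Therefore
\[
T-Y\preceq B\,T'\qquad\text{and}\qquad B\,Y'\preceq A'\,(T-Y)\preceq A'\,T .
\]
The coefficient of $z^n$ in the first relation gives \eqref{E:up}. In the second, keep only the term $d_jz^{j+1}$ of $B$ and take the coefficient of $z^{n+j}$. This gives \eqref{E:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We need two crude facts about the weights:
\begin{equation}\label{E:crude}
d_j=O(\rho^{-j/2})\qquad\text{and}\qquad d_{2h}\ge t_h/2 .
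\end{equation}
For the first, note that $T(x)\le xT(\rho)/\rho$ for $0\le x\le\rho$, so that $D(\sqrt\rho)<\infty$ by \eqref{E:D}. For the second, note that two copies of a tree of size $h$ form a forest of weight $1/2$. Now let $m\ge1$.

\emph{Upper tail.} For $1\le j<n$ we have $n/(n-j)\le j+1$. So \eqref{E:otter} gives $(n-j)t_{n-j}/t_n=O(nj^{1/2}\rho^j)$. By \eqref{E:up} and \eqref{E:crude},
\begin{equation}\label{E:uptail}
\PR(L_n>m)=O\Big(n\sum_{j>m}j^{1/2}\rho^{j/2}\Big)=O\big(m^{1/2}\,n\rho^{m/2}\big).
\end{equation}

\emph{Lower tail.} Let $j$ be the even number in $\{m+1,m+2\}$. For $i\le m$ we have $n+j-i>n$, so \eqref{E:otter} gives $t_{n+j-i}/t_n=O(\rho^{i-j})$. The series $\sum_i(i+1)d_i\rho^i$ converges by \eqref{E:crude}. Hence \eqref{E:low} and $d_j\ge t_{j/2}/2$ yield
\begin{equation}\label{E:lowtail}
\PR(L_n\le m)=O\Big(\frac1{n\,t_{j/2}\,\rho^{j}}\Big)=O\Big(\frac{m^{3/2}}{n\rho^{m/2}}\Big).
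\end{equation}

Finally, put $\varepsilon=(\log n)^{-s}$ and $m_\pm=\lfloor(1\pm\varepsilon)\,2\log n/\log(1/\rho)\rfloor$. Then $n\rho^{m_\pm/2}=\Theta(n^{\mp\varepsilon})$. The inequalities of the theorem hold whenever $m_-<L_n\le m_+$, and
\[
\PR(L_n>m_+)+\PR(L_n\le m_-)=O\big((\log n)^{3/2}\exp(-(\log n)^{1-s})\big)=o(1).\qedhere
\]
\end{proof}

\begin{remark}
Lemma~\ref{L:key} has a simple combinatorial meaning. Inequality \eqref{E:up} corresponds to deleting a large forest and marking the node that carried it. For \eqref{E:low}, start from a tree without large forests and pick one of its $n$ nodes. It is one of the $i+1$ nodes of some block $\{v\}\cup F(v)$. Replace $F(v)$ by a forest of size $j$. The new forest is the only large one, so $v$ can be found again and no further factor is lost.
\end{remark}

\subsection{Proof of Theorem~\ref{T:sharp}}\label{S:sharp}
It suffices to improve the first bound in \eqref{E:crude}. We use a standard estimate for subexponential sequences.

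\begin{lemma}\label{L:exp}
Let $G=\sum_{n\ge1}g_nz^n$ with $0\le g_n\le Kn^{-3/2}r^{-n}$. Then $[z^n]e^{G}=O(n^{-3/2}r^{-n})$, with a constant depending only on $K$.
\end{lemma}

\begin{proof}
If $n$ is a sum of $k$ parts, then one of them is at least $n/k$. Thus
\[
r^n[z^n]G^k\le k\cdot K(k/n)^{3/2}\,G(r)^{k-1},
\]
where $G(r)\le K\zeta(3/2)$. Divide by $k!$ and sum over $k$.
\end{proof}

By \eqref{E:D} and \eqref{E:otter}, we have $0\le[z^j]\log D(z)\le\sum_{h\le j/2}t_h=O(j^{-3/2}\rho^{-j/2})$. The lemma then gives $d_j=O(j^{-3/2}\rho^{-j/2})$. Note also that $\mu_n=\Theta(\log n)$ and $n\rho^{\mu_n/2}=(\log n)^{3/2}$.

Apply \eqref{E:up} with $m=\lfloor\mu_n+x\rfloor$ and divide by $t_n$. The term with index $j>\mu_n+x$ is
\[
O\Big(n\rho^{j/2}j^{-3/2}\sqrt{n/(n-j)}\Big)=O\big(\rho^{(j-\mu_n)/2}\big).
\]
Indeed, for $j\le n/2$ the square root is bounded and $nj^{-3/2}\le n\mu_n^{-3/2}=O(\rho^{-\mu_n/2})$. For $j>n/2$ the whole term is $O(\rho^{j/2})$. Summing over $j$ gives $\PR(L_n>\mu_n+x)=O(\rho^{x/2})$.

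For the other tail we may assume $x\le\mu_n$. Then \eqref{E:lowtail} with $m=\lfloor\mu_n-x\rfloor+1$ gives $\PR(L_n<\mu_n-x)=O(\rho^{x/2})$. The moment estimates follow by integrating the tail bound.
\qed

\begin{remark}
The orders of the mean and the variance are also given in \cite[Section~3]{GJW}. In the arXiv version the $\log\log n$ term of the mean is printed with the opposite sign. This has no effect on Theorem~\ref{T:main}.
\end{remark}

\section{\texorpdfstring{$D$-forests and $C$-trees}{D-forests and C-trees}}\label{S:further}

The other two main results of \cite{GJW} also follow from Lemma~\ref{L:comp}.

The first of them, \cite[Theorem~2]{GJW}, interprets the weights by automorphisms and has three parts. An automorphism of a forest has no fixed point exactly when it moves every component. So $w(F)$ is the proportion of such automorphisms in $\Aut(F)$, and \eqref{E:D} is the first part. Setting all $x_j=u$ in Lemma~\ref{L:comp} gives the second part, $\sum_nt_n\E(u^{|C_n|})z^n=C(uzD(z))$. The third part says that the mean number of fixed points of an automorphism of $S$ is the number of non-isomorphic ways to mark one node of $S$. This is the orbit counting lemma for $\Aut(S)$ acting on the nodes.

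The remaining result concerns the forest at a random node of the $C$-tree. As in \cite{GJW}, its size distribution is understood as a ratio of expectations. Here we use the precise classical statements $t_n=c\,n^{-3/2}\rho^{-n}(1+O(1/n))$, $T(\rho)=1$ and $\rho<1/2$ \cite{Otter,FS}.

\begin{proposition}[{\cite[Theorem~4]{GJW}}]
Fix $m\ge0$, and let $N_n$ count the nodes $v\in C_n$ with $|F(v)|=m$. Then
\[
\sum_nt_n\E(u^{N_n})z^n=C\big(zD(z)+(u-1)d_mz^{m+1}\big),\qquad
\frac{\E N_n}{\E|C_n|}=\frac{d_m\rho^m}{D(\rho)}\big(1+O(1/n)\big).
\]
\end{proposition}

\begin{proof}
The identity is Lemma~\ref{L:comp} with $x_m=u$ and all other $x_j=1$. Differentiating with respect to $u$ and using $C'(W)=T'/W'$, we get
\[
t_n\E N_n=[z^n]\,\frac{d_mz^m}{W'}\,zT',\qquad t_n\E|C_n|=[z^n]\,\frac{D}{W'}\,zT'.
\]
We have $W'=D\,(1+U)$ with $U=\sum_{i\ge2}z^iT'(z^i)$. Since $ky^k\le y$ for $0\le y\le1/2$, it follows that $U(\rho)\le T(\rho)\sum_{i\ge2}\rho^{i-1}<1$. So $1/W'$ is analytic in a disc of radius larger than $\rho$.

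For any $H$ analytic in such a disc, $[z^n]H\,zT'=nt_n(H(\rho)+O(1/n))$. Indeed, $(n-i)t_{n-i}=nt_n\rho^i(1+O((i+1)/n))$ for $i\le n/2$, and the terms with $i>n/2$ are exponentially smaller. Apply this to both expressions and divide.
\end{proof}

\section{Other P\'olya structures}\label{S:other}

Let $\Omega$ be a set of nonnegative integers containing $0$ and some $k\ge2$, and let $g=\gcd\Omega$. In this section all trees, including the components of forests, have their outdegrees in $\Omega$. The symbols $t_n,T,\rho,D,A,B,Y,L_n$ refer to these trees. The substitute for \eqref{E:otter} is due to Bell, Burris and Yeats \cite{BBY}, and is stated in \cite[Proposition~4.1]{PS}. It says that $0<\rho<1$ and $t_n\sim c_\Omega n^{-3/2}\rho^{-n}$ along $n\equiv1\pmod g$, with $c_\Omega>0$. For all other $n$ we have $t_n=0$.

The following extension is stated in \cite[Theorem~12]{GJW}, where its proof is omitted.

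\begin{theorem}\label{T:omega}
Theorem~\ref{T:main} holds for trees with outdegrees in $\Omega$, as $n\to\infty$ along $n\equiv1\pmod g$.
\end{theorem}

\begin{proof}
Implied constants may now depend on $\Omega$. The bounds \eqref{E:crude} hold as before. Consider the pairs $(F,a)$ of a forest $F$ and an integer $a\ge0$ such that $a$ plus the number of components of $F$ lies in $\Omega$. Let $\Phi(z,y)$ be the sum of $w(F)z^{|F|+1}y^a/a!$ over the pairs with $|F|\le m$. Let $\Psi(z,y)$ be the same sum over the pairs with $|F|>m$. Restricting the sum in \eqref{E:root} to root degrees in $\Omega$ gives
\[
Y=\Phi(z,Y),\qquad T=\Phi(z,T)+\Psi(z,T).
\]
Since $0\preceq Y\preceq T$, the argument for \eqref{E:convex} shows that
\[
(T-Y)\,\Phi_y(z,Y)\preceq T-Y-\Psi(z,T)\preceq(T-Y)\,\Phi_y(z,T).
\]
As $\Phi_y$ is divisible by $z$ and has nonnegative coefficients, it follows that
\[
\frac{\Psi(z,T)}{1-\Phi_y(z,Y)}\preceq T-Y\preceq\frac{\Psi(z,T)}{1-\Phi_y(z,T)} .
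\]
Differentiation gives $Y'=\Phi_z(z,Y)/(1-\Phi_y(z,Y))$. Because $\Phi$ contains the term $z$, it also gives $T'\succeq1/(1-\Phi_y(z,T))$. Moreover, $\Psi(z,T)\preceq Be^T$ and $\Phi_z(z,Y)\preceq A'e^T$. Hence
\[
T-Y\preceq B\,(e^T)'\qquad\text{and}\qquad\Psi(z,T)\,Y'\preceq A'e^T\,T\preceq A'e^{2T}.
\]
By Lemma~\ref{L:exp}, the coefficients of $e^T$ and $e^{2T}$ are $O(n^{-3/2}\rho^{-n})$.

Let $m$ and $n\equiv1\pmod g$ be large. The first relation gives \eqref{E:uptail} exactly as before. For the second, take the least $h\equiv1\pmod g$ with $2h>m$, and put $j=2h+k-2$, so that $m<j\le m+O(1)$. The pairs in which $a=k-2$ and $F$ consists of two copies of a tree of size $h$ show that
\[
\Psi(z,T)\succeq\frac{t_h}{2\,(k-2)!}\,z^{j+1}.
\]
Comparing coefficients of $z^{n+j}$ now gives $\PR(L_n\le m)=O\big(1/(nt_h\rho^j)\big)$, which implies the final bound in \eqref{E:lowtail}. The last step in the proof of Theorem~\ref{T:main} is unchanged.
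\end{proof}

\section{Conclusion}\label{S:last}
The size of the largest $D$-forest is determined by the inequality \eqref{E:convex} and the order of magnitude of $t_n$. The chain rule turns each side of \eqref{E:convex} into a comparison with the untruncated series $T$, so the singularities of the truncated series never have to be examined. Our argument does not give the double exponential approximation to the distribution of $L_n$ that is the subject of \cite{Gourdon}. That approximation is not needed for the concentration theorem, nor for the mean and variance to the precision of Theorem~\ref{T:sharp}.

\begin{thebibliography}{99}

\bibitem{BBY}
J.~P. Bell, S.~N. Burris and K.~A. Yeats,
Counting rooted trees: the universal law $t(n)\sim C\rho^{-n}n^{-3/2}$,
\emph{Electron. J. Combin.} 13 (2006), R63.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick,
\emph{Analytic Combinatorics}, Cambridge University Press, 2009.

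\bibitem{FP}
\'E.~Fusy and C.~Pivoteau,
Leap generators for composition schemes, arXiv:2605.06471 (2026).

\bibitem{GJW}
B.~Gittenberger, E.~Y. Jin and M.~Wallner,
On the shape of random P\'olya structures,
\emph{Discrete Math.} 341 (2018), 896--911. Numbering as in arXiv:1707.02144.

\bibitem{Gourdon}
X.~Gourdon,
Largest component in random combinatorial structures,
\emph{Discrete Math.} 180 (1998), 185--209.

\bibitem{HM}
M.~Hasheminezhad and B.~D. McKay,
Combinatorial estimates by the switching method,
\emph{Contemp. Math.} 531 (2010), 209--221.

\bibitem{Otter}
R.~Otter,
The number of trees,
\emph{Ann. of Math.} (2) 49 (1948), 583--599.

\bibitem{PS}
K.~Panagiotou and B.~Stufler,
Scaling limits of random P\'olya trees,
\emph{Probab. Theory Related Fields} 170 (2018), 801--820. Numbering as in arXiv:1502.07180.

\bibitem{Polya}
G.~P\'olya,
Kombinatorische Anzahlbestimmungen f\"ur Gruppen, Graphen und chemische Verbindungen,
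\emph{Acta Math.} 68 (1937), 145--254.

\bibitem{Stufler}
B.~Stufler,
Gibbs partitions: a comprehensive phase diagram, arXiv:2204.06982 (2022).

\end{thebibliography}

\end{document}
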